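\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimum-rank matrices over arbitrary fields]{Minimum-rank matrices of complements of threshold Kneser graphs over arbitrary fields}
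\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_{\ge s}(n,k)$ be the graph on the $k$-subsets of $[n]$ in which two sets are joined when they share at least $s$ elements, and put $t=k-s$. Hu and Tang proved that its minimum rank over an infinite field is $\binom{n-2t}{s}$. We classify all matrices of this rank over every field, excluding only complete graphs and complements of perfect matchings. Up to scaling, they are exterior-power Gram matrices attached to weighted self-orthogonal MDS codes of dimension $t$.

This gives a necessary and sufficient condition for the formula to hold over a given field. For $t=1$ we determine the minimum rank over all fields. For each fixed $t\ge2$, the largest field over which the formula fails has order $\binom nk^{\Theta(1)}$, whereas the largest such prime field has order $n^{\Theta(1)}$. When $n=2k$ and $s$ is odd, the former order is $2^{n/2+O(\log n)}$. We also show that the other generalized Johnson graphs with least intersection size $s$ never attain the bound, and we find all inertias of real minimum-rank matrices.
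\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite simple graph $G$ and a field $\F$, let $\cS^\F(G)$ consist of the symmetric matrices over $\F$, indexed by $V(G)$, whose nonzero off-diagonal entries occur exactly at the edges of $G$. The least rank of such a matrix is the \emph{minimum rank} $\mr^\F(G)$.

Given $I\subseteq\{0,\ldots,k-1\}$, the generalized Johnson graph $J_I(n,k)$ has vertex set $\binom{[n]}k$, with $S$ joined to $T$ when $|S\cap T|\in I$. For $1\le s\le k-1$, the choice $I=\{s,\ldots,k-1\}$ gives the complement $J_{\ge s}(n,k)$ of a threshold Kneser graph. The case $s=k-1$ is the Johnson graph $J(n,k)$. Throughout, we write
\[
 t=k-s,\qquad m=n-2t,\qquad r=m-s,\qquad \rho=\binom ms,\qquad N=\binom nk .
\]
Passing to complementary sets gives $J_{\ge s}(n,k)\cong J_{\ge r}(n,n-k)$. This exchanges $r$ and $s$ and preserves $t,m,\rho,N$.

Abiad, Simoens and Zeijlemaker \cite{ASZ} showed that the zero forcing number of $J_I(n,k)$ is at most $N-\rho$ when $\min I=s$ and $r\ge0$. Hence $\mr^\F(J_I(n,k))\ge\rho$ over every field. Fallat, Gupta, Herman and Parenteau \cite{FGHP} proved equality for Johnson graphs over $\R$. Hu and Tang \cite[Theorem~1.2]{HT} then proved that
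\begin{equation}\label{eq:formula}
 \mr^\F\bigl(J_{\ge s}(n,k)\bigr)=\rho
\end{equation}
for all $r\ge0$ and every infinite field $\F$, and that over $\R$ a positive semidefinite matrix attains this rank. They also observed that \eqref{eq:formula} fails for $J(5,2)$ over $\F_2$. For $s=1$, Berkman and Haviv \cite{BH} had obtained a nonsymmetric analogue over sufficiently large fields. These results leave the following problem.

\begin{problem}
Which matrices attain the rank $\rho$, and over which fields does \eqref{eq:formula} hold?
\end{problem}

Our answer uses only part of the zero--nonzero pattern. Call a matrix $A$ with rows and columns indexed by $\binom{[n]}k$ \emph{admissible} if
\[
 A_{S,T}=0\ \text{ when }|S\cap T|<s,
 \qquad
 A_{S,T}\ne0\ \text{ when }|S\cap T|=s .
\]
Call it \emph{extremal} if it is admissible and has rank $\rho$.

For a $t\times n$ matrix $W$ and a $t$-set $P$, let $[P]_W$ be the minor on the columns in $P$, taken in increasing order. We say that $W$ is \emph{MDS} if all these minors are nonzero. An \emph{isotropic pair} $(W,d)$ consists of an MDS matrix $W\in\F^{t\times n}$ and a vector $d\in(\F^\times)^n$ such that
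\[
 WDW^\top=0,\qquad D=\diag(d_1,\ldots,d_n).
\]
For disjoint $P,X\subseteq[n]$, put $\eps(P,X)=(-1)^{|\{(i,j)\in P\times X:\ i>j\}|}$ and $d_X=\prod_{i\in X}d_i$. Define the symmetric matrix $B(W,d)$ by
\begin{equation}\label{eq:B}
 B(W,d)_{S,T}
 =\sum_{X\in\binom{S\cap T}{s}}
 \eps(S\setminus X,X)\,\eps(T\setminus X,X)\,
 \frac{[S\setminus X]_W\,[T\setminus X]_W}{d_X}.
\end{equation}
We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, and suppose that $r\ge1$ and $m\ge3$. A symmetric matrix $A$ over $\F$ is extremal if and only if
\[
 A_{S,T}=c\,\kappa_S\kappa_T\,B(W,d)_{S,T}\qquad\text{for all }S,T,
\]
for some isotropic pair $(W,d)$ over $\F$ and some $c,\kappa_S\in\F^\times$.

In particular, \eqref{eq:formula} holds over $\F$ if and only if some isotropic pair over $\F$ satisfies $B(W,d)_{S,T}\ne0$ whenever $s<|S\cap T|<k$.
\end{theorem}

The matrices of Hu and Tang arise from Vandermonde matrices $W$. Theorem~\ref{thm:nonsym} gives the classification without symmetry.

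\begin{remark}[The excluded parameters]
If $r\le0$, the graph is complete. The only other excluded case is $r=s=1$, where the graph is the complement of a perfect matching and $\rho=2$. The graphs of minimum rank two over each finite field were characterized in \cite{BHL2}.
\end{remark}

For $t=1$ we obtain the exact minimum rank over every field.

\begin{theorem}\label{thm:johnson}
Let $2\le k\le n-1$. For every field $\F$,
\[
 \mr^\F\bigl(J(n,k)\bigr)=
 \begin{cases}
 \min\bigl\{\binom{n-1}{k-1},\binom{n-1}{k}\bigr\}&\text{if $\F=\F_2$ and $n$ is odd},\\[3pt]
 \binom{n-2}{k-1}&\text{otherwise}.
 \end{cases}
\]
\end{theorem}

For $t\ge2$, both the order and the characteristic of the field matter.

\begin{theorem}\label{thm:finite}
Suppose that $t\ge2$, $r\ge1$ and $m\ge3$, and let $q$ be a power of a prime $p$. Formula \eqref{eq:formula} holds over $\F_q$ in each of the following cases:
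\begin{enumerate}
\item[(a)] $q\ge tN^2$;
\item[(b)] $q\ge 2^{\max\{r,s\}}n^{3t^2}$;
\item[(c)] $p\ge n^{8t^2}$.
\end{enumerate}
It fails over $\F_q$ in each of the following cases:
\begin{enumerate}
\item[(d)] $q\le n-t$;
\item[(e)] $p=2$ and $q<\rho^{c_0}$, where $c_0>0$ is an absolute constant;
\item[(f)] $p=2$, $n=2k$, $s$ is odd, and $q\le2^s$.
\end{enumerate}
\end{theorem}

Part (a) is a quantitative form of the genericity argument in \cite{HT}. Parts (b) and (c) use structured choices of the parameters, and (d)--(f) rest on Theorem~\ref{thm:main}.

Let $q^*$ be the largest prime power, and $p^*$ the largest prime, for which \eqref{eq:formula} fails. Since $n-t>n/2$ and $N\le n^{2t}\rho$, Theorem~\ref{thm:finite} gives, for fixed $t\ge2$ and uniformly in $n$ and $k$,
\[
 q^*=\binom nk^{\Theta(1)},\qquad p^*=n^{\Theta(1)} .
\]
If $n=2k$ and $s$ is odd, it gives the exact exponential rate:
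\[
 2^s\le q^*<2^s n^{3t^2}.
\]
Thus no condition of the form $|\F|\ge n^{C}$ can replace the infinite-field hypothesis, even for $t=2$, although such a condition suffices for prime fields when $t$ is fixed. The constants in $\Theta(1)$ depend on $t$, and we do not determine this dependence; see Remark~\ref{rem:open}.

\subsection*{Paper organization}
Section~\ref{sec:prelim} recalls the lower bound and computes the rank and entries of $B(W,d)$. Section~\ref{sec:class} proves Theorem~\ref{thm:main}. Section~\ref{sec:finite} proves Theorems~\ref{thm:johnson} and~\ref{thm:finite}. Section~\ref{sec:cons} applies the classification to generalized Johnson graphs and to inertia.

\section{Preliminaries and the contraction matrices}\label{sec:prelim}

We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. Two sets are \emph{neighbors} if one is obtained from the other by exchanging one element. We often use that any two $a$-subsets of a finite set are joined by a chain of neighbors inside that set.

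The first lemma is the diagonal-submatrix argument of \cite[Proposition~2.2]{HT}.

\begin{lemma}\label{lem:lower}
Let $r\ge0$. Every admissible matrix $A$ has rank at least $\rho$. If $A$ is extremal and $P,Q$ are disjoint $t$-sets, then each row $S$ is a linear combination of those rows $P\cup X$, $X\in\binom{[n]\setminus(P\cup Q)}s$, for which $A_{S,Q\cup X}\ne0$.
\end{lemma}

\begin{proof}
The rows $P\cup X$ and the columns $Q\cup X$ form a nonsingular diagonal submatrix of order $\rho$. If $\rank A=\rho$, these rows form a basis of the row space. The coefficient of row $P\cup X$ in row $S$ is then $A_{S,Q\cup X}/A_{P\cup X,Q\cup X}$.
\end{proof}

For MDS matrices $W,W'\in\F^{t\times n}$, define
\[
 M(W,W')_{S,T}=\sum_{X\in\binom{S\cap T}{s}}
 \eps(S\setminus X,X)\,\eps(T\setminus X,X)\,[S\setminus X]_W\,[T\setminus X]_{W'} .
\]
This matrix is admissible. For every $d\in(\F^\times)^n$, formula \eqref{eq:B} gives
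\begin{equation}\label{eq:MB}
 M(W,WD)_{S,T}=d_T\,B(W,d)_{S,T}.
\end{equation}

\begin{lemma}\label{lem:rank}
We have
\[
 \rank M(W,W')=\binom{m+\rank(WW'^\top)}{s}.
\]
For each $(k+1)$-set $K$, the rows of $M(W,W')$ indexed by subsets of $K$ span a space of dimension at most $s+1$.
\end{lemma}

\begin{proof}
Let $\iota_W:\bigwedge^k\F^n\to\bigwedge^s\F^n$ be successive contraction with the $t$ rows of $W$. In the standard bases,
\[
 \iota_W(e_S)=\sum_{X\in\binom Ss}\eps(S\setminus X,X)\,[S\setminus X]_W\,e_X .
\]
Thus $M(W,W')_{S,T}$ is the dot product of $\iota_W(e_S)$ and $\iota_{W'}(e_T)$.

Choose vectors $u_1,\ldots,u_t$ dual to the rows of $W$, and complete them to a basis of $\F^n$ by a basis of $\ker W$. Then $\iota_W(u_1\wedge\cdots\wedge u_t\wedge z)=z$ for $z\in\bigwedge^s\ker W$, and $\iota_W$ kills every basis monomial that omits some $u_i$. Hence $\im\iota_W=\bigwedge^s\ker W$.

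It follows that $\rank M(W,W')=\binom bs$, where $b$ is the rank of the dot product on $\ker W\times\ker W'$. The left kernel of this pairing is the intersection of $\ker W$ with the row space of $W'$, which has dimension $t-\rank(WW'^\top)$. Therefore $b=m+\rank(WW'^\top)$.

Finally, the same description of the image gives $\iota_W(\bigwedge^k\F^K)=\bigwedge^s(\F^K\cap\ker W)$. This space has dimension $\binom{s+1}s=s+1$.
\end{proof}

Let $w_1,\ldots,w_n$ be the columns of $W$. For $Z\subseteq[n]$, put
\[
 L_Z=\operatorname{span}\{w_u:u\in Z\},\qquad
 \Gamma_Z=\sum_{u\in Z}d_u\,w_uw_u^\top .
\]

\begin{lemma}\label{lem:entry}
Let $W$ be MDS, let $d\in(\F^\times)^n$, and suppose that $|S\cap T|=s+\ell$ with $\ell\ge0$. Then $B(W,d)_{S,T}\ne0$ if and only if the pairing
\[
 (\phi,\psi)\longmapsto\phi^\top\Gamma_{S\cap T}\,\psi
\]
between the $\ell$-dimensional spaces $L_{S\setminus T}^\perp$ and $L_{T\setminus S}^\perp$ is nondegenerate.
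\end{lemma}

\begin{proof}
Put $U=S\cap T$, $P=S\setminus T$ and $Q=T\setminus S$, and write $W_Z$ for the submatrix with columns in $Z$. If $X\in\binom Us$ and $Z=U\setminus X$, then
\[
 \eps(S\setminus X,X)\,[S\setminus X]_W=\eps(P,U)\,\eps(Z,X)\det(W_P\mid W_Z).
\]
The same identity holds for $T$ and $Q$, so
\[
 B(W,d)_{S,T}=\pm\frac1{d_U}\sum_{Z\in\binom U\ell}d_Z\det(W_P\mid W_Z)\det(W_Q\mid W_Z).
\]
Let the columns of $\Phi$ and $\Psi$ be bases of $L_P^\perp$ and $L_Q^\perp$. Up to nonzero factors independent of $Z$, the two determinants are $\det(\Phi^\top W_Z)$ and $\det(\Psi^\top W_Z)$. By Cauchy--Binet, the sum is a nonzero multiple of $\det(\Phi^\top\Gamma_U\Psi)$.
\end{proof}

\section{The classification over an arbitrary field}\label{sec:class}

In this section $r,s,t\ge1$ and $r+s\ge3$. We show that the entries of an extremal matrix with $|S\cap T|=s$ satisfy certain multiplicative relations, solve these relations, and then recover the remaining entries. For $s=1$, the configuration formed by the rows is related to Doliwa's Desargues maps \cite{Doliwa}; we do not use that theory.

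\subsection{Local relations}

Let $A$ be extremal, but not necessarily symmetric. For a $(k+1)$-set $K$, let $C_K(A)\subseteq\F^K$ be the span of the vectors
\[
 c_T=(A_{K-i,T})_{i\in K},\qquad T\in\binom{[n]}k .
\]

\begin{lemma}\label{lem:local}
Restriction to any $s+1$ coordinates is an isomorphism $C_K(A)\to\F^{s+1}$. Moreover, $C_K(A)$ is spanned by the vectors $c_T$ with $|K\cap T|=s$.
\end{lemma}

\begin{proof}
Let $Z\in\binom K{s+1}$ and $P=K\setminus Z$. Since $r\ge1$, there is a $t$-set $Q$ disjoint from $K$. For an $s$-set $X$ disjoint from $P\cup Q$, the entry $A_{K-i,Q\cup X}$ vanishes unless $X\subseteq Z$. By Lemma~\ref{lem:lower}, each row $K-i$ is a combination of the rows $K-z$ with $z\in Z$. Hence restriction to $Z$ is injective. The vectors $c_{Q\cup(Z-z)}$, $z\in Z$, restrict to nonzero multiples of the $s+1$ unit vectors. Both assertions follow.
\end{proof}

A \emph{frame} is an ordered partition $(P,Q,X,Y)$ of $[n]$ with parts of sizes $t,t,s,r$. A dot will stand for the part determined by the other three. Consider the following conditions on a function $f$ from frames to $\F^\times$.
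\begin{enumerate}
\item[(R1)] For neighbors $P,P'$, the ratio $f(P,Q,X,\cdot)/f(P',Q,X,\cdot)$ depends only on $P,P',X$.
\item[(R2)] For neighbors $P,P'$, the ratio $f(P,Q,\cdot,Y)/f(P',Q,\cdot,Y)$ depends only on $P,P',Y$.
\item[(R3)] Whenever $(P_0+i,Q,X_0+j,Y_0+l)$ is a frame, the six values $f_{abc}=f(P_0+a,Q,X_0+b,Y_0+c)$ with $\{a,b,c\}=\{i,j,l\}$ satisfy
\[
 f_{ijl}\,f_{jli}\,f_{lij}=f_{jil}\,f_{lji}\,f_{ilj}.
\]
\end{enumerate}
We call $f$ \emph{coherent} if it satisfies these conditions and also the three conditions obtained by exchanging the roles of the first two parts.

\begin{lemma}\label{lem:coherent}
If $A$ is extremal, then
\[
 f_A(P,Q,X,Y)=\eps(P,X)\,\eps(Q,X)\,A_{P\cup X,Q\cup X}
\]
is coherent. Moreover, let $(Z,Q,X_0,Y_0)$ be a partition of $[n]$ with parts of sizes $t+2,t,s-1,r-1$. Then the $Z\times Z$ matrix with zero diagonal and off-diagonal entries
\begin{equation}\label{eq:ranktwo}
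 \eps(\{a\},\{b\})\,f_A(Z-a-b,\,Q,\,X_0+b,\,Y_0+a)
\end{equation}
has rank at most two.
\end{lemma}

\begin{proof}
For (R1), put $K=P\cup P'\cup X$. For every $Q$ disjoint from $K$, the vector $c_{Q\cup X}$ vanishes on the $s$ coordinates in $X$. By Lemma~\ref{lem:local}, these vectors are proportional. Comparing the coordinates that correspond to the rows $P\cup X$ and $P'\cup X$ gives (R1).

For (R2), consider the matrix $A^*_{S,T}=A_{[n]\setminus T,\,[n]\setminus S}$ on $(n-k)$-sets. It is extremal with $r$ and $s$ exchanged, and
\[
 f_{A^*}(P,Q,Y,X)=\eps(P\cup Q,X\cup Y)\,f_A(P,Q,X,Y).
\]
The sign is a constant times $\prod_{i\in P\cup Q}(-1)^i$. Hence (R1) for $A^*$ gives (R2) for $A$.

Next put $K=Z\cup X_0$. For $b\in Z$, the vector $c_{Q\cup X_0+b}$ vanishes at $b$ and on the $s-1$ coordinates in $X_0$. By Lemma~\ref{lem:local}, the matrix $(A_{K-a,\,Q\cup X_0+b})_{a,b\in Z}$ has rank at most two, and its diagonal is zero. For $a\ne b$,
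\[
 \eps(Z-a-b,X_0+b)=\eps(Z-b,X_0+b)\,\eps(\{a\},X_0)\,\eps(\{a\},\{b\}).
\]
Thus changing signs of rows and columns turns this matrix into \eqref{eq:ranktwo}. Since $\eps(\{a\},\{b\})=-\eps(\{b\},\{a\})$, the vanishing of the principal $3\times3$ minors of \eqref{eq:ranktwo} is exactly (R3).

The remaining conditions follow by applying the above to $A^\top$.
\end{proof}

\subsection{Solving the relations}

Call a function on frames \emph{split} if it has the form
\[
 f(P,Q,X,Y)=\lambda(P\cup X)\,\mu(Q\cup X)\,\pi(P)\,\pi'(Q)
\]
with all factors in $\F^\times$. Split functions are coherent, and both classes are groups under multiplication. Both are preserved by exchanging the first two parts of a frame. They are also preserved by exchanging the last two parts, because $P\cup X$ is the complement of $Q\cup Y$.

\begin{lemma}\label{lem:flag}
Let $u(P,S)\in\F^\times$ be defined for all $P\subset S\subseteq\Omega$ with $|P|=a$ and $|S|=a+g$, where $\Omega$ is finite, $g\ge1$ and $a+g\le|\Omega|$. Suppose that, for neighbors $P,P'$, the ratio
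\[
 \gamma(P,P')=u(P,S)/u(P',S)
\]
is independent of $S\supseteq P\cup P'$. If $g=1$, suppose also that $\gamma$ has product $1$ around every triangle $P_0+i,\ P_0+j,\ P_0+l$. Then $u(P,S)=\pi(P)\lambda(S)$ for suitable $\pi$ and $\lambda$.
\end{lemma}

\begin{proof}
Three mutual neighbors either lie in a set of size $a+1$ or have the form $P_0+i,P_0+j,P_0+l$. In the first case they lie in a common $S$, and they do so in the second case if $g\ge2$. Hence $\gamma$ has product $1$ around every triangle.

This implies that $\gamma(P,P')=\pi(P)/\pi(P')$ for some $\pi$, by the following standard induction on $|\Omega|$, starting from $|\Omega|=a$. Fix $\omega\in\Omega$ and suppose that $\pi$ is defined on the sets avoiding $\omega$. If $\omega\in P$, the neighbors $P'$ of $P$ that avoid $\omega$ are mutual neighbors. Therefore $\pi(P):=\gamma(P,P')\pi(P')$ is well defined. Two neighbors containing $\omega$ have a common neighbor avoiding $\omega$, so the required identity also holds for them.

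Now $u(P,S)/\pi(P)$ is unchanged when $P$ is replaced by a neighbor inside $S$. Hence it depends only on $S$.
\end{proof}

\begin{proposition}\label{prop:split}
If $r,s,t\ge1$ and $r+s\ge3$, then every coherent function is split.
\end{proposition}

\begin{proof}
First let $s=1$, so that $r\ge2$. Fix $X=\{x\}$, and regard $f$ as a function of the pair $P\subset P\cup Y$ in $[n]-x$. By (R1) and Lemma~\ref{lem:flag} with $g=r$,
\[
 f(P,Q,\{x\},Y)=u(P,P+x)\,u'(Q,Q+x)
\]
for some $u,u'$. The factors $u'$ cancel in (R3), and what remains is the triangle condition of Lemma~\ref{lem:flag} for $u$, with $g=1$ and $\Omega=[n]$. Hence $u(P,S)=\pi(P)\lambda(S)$. The same holds for $u'$, so $f$ is split. The case $r=1$ follows by exchanging the last two parts.

Now let $r,s\ge2$, and use induction on $r$. We repeatedly divide $f$ by split functions, according to the position of the element $n$.

\emph{Step 1: $n\in Y$.} The restriction of $f$ to these frames is a coherent function on $[n-1]$, with $r-1$ in place of $r$. It is split by induction. Extend its four factors by $1$ to sets containing $n$, and divide. We may thus assume that $f=1$ whenever $n\in Y$.

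\emph{Step 2: $n\in P$ or $n\in Q$.} Suppose that $n\in P$, and let $Q,Q'$ be neighbors disjoint from $P\cup X$. Since $r\ge2$, some $y$ lies outside $P\cup X\cup Q\cup Q'$. Applying (R1) with $P'=P-n+y$ and using Step~1, we obtain $f(P,Q,X,\cdot)=f(P,Q',X,\cdot)$. Hence on these frames
\[
 f=u(P_0,S_0),\qquad P_0=P-n,\quad S_0=P_0\cup X .
\]
Let $P_0,P_0'$ be neighbors, and let $S_0,S_0'\subseteq[n-1]$ be neighbors containing both. The set $[n-1]\setminus(S_0\cup S_0')$ has $t+r-1$ elements, so it contains an $r$-set $Y$. Condition (R2) for this $Y$ gives
\[
 \frac{u(P_0,S_0)}{u(P_0',S_0)}=\frac{u(P_0,S_0')}{u(P_0',S_0')}.
\]
By Lemma~\ref{lem:flag} with $g=s\ge2$, we have $f=\pi(P)\lambda(P\cup X)$ on the frames with $n\in P$. Extend $\pi$ and $\lambda$ by $1$ to sets avoiding $n$, and divide. This does not affect frames with $n\in Q\cup Y$. After doing the same for $Q$, we may assume that $f=1$ unless $n\in X$.

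\emph{Step 3: $n\in X$.} Condition (R3) with $j=n$ now reads $f_{inl}=f_{lni}$. Thus $f$ is unchanged by exchanging an element of $P$ with an element of $Y$. The same holds for $Q$ and $Y$. These exchanges connect all frames with a given $X$, so $f=w(X)$ for some function $w$.

Let $X,X'$ be neighbors containing $n$. There are $2t+r-1\ge t+r$ elements outside $X\cup X'$, so there are frames $(P,Q,X,Y)$ and $(P,Q',X',Y)$ with the same $P$ and $Y$. Condition (R2) with $P'=P-i+n$, for any $i\in P$, gives $w(X)=w(X')$. Hence $f$ equals a constant $c$ when $n\in X$, and equals $1$ otherwise. That is,
\[
 f=c^{|(P\cup X)\cap\{n\}|}\,c^{-|P\cap\{n\}|},
\]
which is split.
\end{proof}

\subsection{Recovering the matrix}

\begin{theorem}\label{thm:nonsym}
Let $\F$ be any field, and suppose that $r\ge1$ and $m\ge3$. A matrix $A$ over $\F$ is extremal if and only if
\[
 A_{S,T}=\lambda(S)\,\mu(T)\,M(W,W')_{S,T}
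\]
for some nowhere-zero functions $\lambda,\mu$ and some MDS matrices $W,W'\in\F^{t\times n}$ with $WW'^\top=0$.
\end{theorem}

\begin{proof}
Such matrices are extremal by Lemma~\ref{lem:rank}. Conversely, let $A$ be extremal. By Lemma~\ref{lem:coherent} and Proposition~\ref{prop:split}, we may rescale its rows and columns so that $f_A=\pi(P)\pi'(Q)$.

We first realize $\pi$ by minors. By \eqref{eq:ranktwo}, for every $(t+2)$-set $Z$ the alternating matrix with entries $\eps(\{a\},\{b\})\pi(Z-a-b)$ has rank at most two. Its principal $4\times4$ Pfaffians therefore vanish. Writing $\pi_{ab}=\pi(P_0+a+b)$ for a $(t-2)$-set $P_0$, we get the three-term Pl\"ucker relations
\begin{equation}\label{eq:plucker}
 \pi_{ab}\pi_{ce}-\pi_{ac}\pi_{be}+\pi_{ae}\pi_{bc}=0\qquad(a<b<c<e).
\end{equation}
Choose $W$ with $[P]_W=\pi(P)$ whenever $|P\setminus[t]|\le1$. This is possible: take the first $t$ columns to form a diagonal matrix of determinant $\pi([t])$, after which each remaining condition prescribes one entry. The minors of $W$ also satisfy \eqref{eq:plucker}. If $|P\setminus[t]|\ge2$, apply \eqref{eq:plucker} to two elements of $P\setminus[t]$ and two elements of $[t]\setminus P$. Since $\pi$ is nowhere zero, this determines $\pi(P)$ from values at sets with fewer elements outside $[t]$. By induction, $\pi(P)=[P]_W$ for all $P$, and in particular $W$ is MDS. Similarly, $\pi'(Q)=[Q]_{W'}$ for an MDS matrix $W'$.

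Put $M=M(W,W')$. We now know that $A_{S,T}=M_{S,T}$ whenever $|S\cap T|\le s$. The spanning statement of Lemma~\ref{lem:local} therefore gives $C_K(A)\subseteq C_K(M)$ for every $(k+1)$-set $K$. By Lemma~\ref{lem:rank}, $\dim C_K(M)\le s+1$, so the two spaces are equal.

We prove that $A_{S,T}=M_{S,T}$ by induction on $|S\cap T|$. Suppose that $|S\cap T|>s$. Choose $a\notin S\cup T$ and put $K=S+a$. The vector
\[
 \bigl(A_{K-i,T}-M_{K-i,T}\bigr)_{i\in K}
\]
lies in $C_K(A)$. By induction it vanishes at every $i\in S\cap T$, hence in at least $s+1$ coordinates. It is zero by Lemma~\ref{lem:local}, and its coordinate at $a$ is $A_{S,T}-M_{S,T}$.

Thus $A=M$. Since $\rank A=\binom ms$, Lemma~\ref{lem:rank} forces $WW'^\top=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isotropic pairs give extremal matrices by \eqref{eq:MB} and Lemma~\ref{lem:rank}.

Conversely, let $A$ be symmetric and extremal, and write it as in Theorem~\ref{thm:nonsym}. Put $\nu=\lambda/\mu$ and $\theta(P)=[P]_{W'}/[P]_W$. For every frame, symmetry gives
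\[
 \nu(P\cup X)/\theta(P)=\nu(Q\cup X)/\theta(Q).
\]
Since $r\ge1$, two neighbors $P,P'$ disjoint from $X$ admit a common $Q$. Hence $\nu(P\cup X)=\theta(P)\beta(X)$ for some function $\beta$. Evaluating $\nu$ in two ways, we obtain
\[
 \frac{\theta(P_0+i)}{\theta(P_0+j)}=\frac{\beta(X_0+i)}{\beta(X_0+j)}
\]
for all disjoint $P_0,X_0\subseteq[n]\setminus\{i,j\}$ of sizes $t-1$ and $s-1$. Neighboring choices of $P_0$ admit a common $X_0$, and every $X_0$ admits some $P_0$. So both sides equal a constant $d_{ij}$. Choosing $P_0$ disjoint from $\{i,j,l\}$ shows that $d_{ij}d_{jl}=d_{il}$. Thus $d_{ij}=d_i/d_j$ for some $d\in(\F^\times)^n$.

It follows that $\theta(P)=c_1d_P$, $\beta(X)=c_2d_X$ and $\nu(S)=c_1c_2d_S$ for nonzero constants $c_1,c_2$. With $\kappa_S=\mu(S)d_S$, this gives
\[
 A_{S,T}=c_1^2c_2\,\kappa_S\kappa_T\,B(W,d)_{S,T}.
\]
Finally, $WDW^\top=0$ by \eqref{eq:MB} and Lemma~\ref{lem:rank}. The last assertion of the theorem follows because every matrix in $\cS^\F(J_{\ge s}(n,k))$ is admissible.
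\end{proof}

\section{The minimum rank over finite fields}\label{sec:finite}

\subsection{Johnson graphs}

The upper bounds below use weighted versions of the boundary matrices that appear in \cite{FGHP}.

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
Here $t=1$. Unless $\F=\F_2$ and $n$ is odd, there are nonzero $d_1,\ldots,d_n$ with sum zero. Indeed, use pairs $1,-1$ and, for odd $n$, one triple $1,x,-1-x$ with $x\ne0,-1$. With $W=(1,\ldots,1)$, the pair $(W,d)$ is isotropic. The matrix $B(W,d)$ lies in $\cS^\F(J(n,k))$ and has rank $\binom{n-2}{k-1}$ by Lemma~\ref{lem:rank}. This matches Lemma~\ref{lem:lower}.

Now let $\F=\F_2$ and let $n$ be odd. Let $\partial_j$ be the inclusion matrix of $(j-1)$-sets versus $j$-sets. It represents contraction with $(1,\ldots,1)$, so its rank is $\binom{n-1}{j-1}$. The matrices
\[
 \Pi=\partial_k^\top\partial_k,\qquad \Pi'=\partial_{k+1}\partial_{k+1}^\top
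\]
lie in $\cS^{\F_2}(J(n,k))$ and have ranks at most $\binom{n-1}{k-1}$ and $\binom{n-1}k$. This proves the upper bound. Their diagonal entries are $k$ and $n-k$, so $\Pi+\Pi'$ is the identity matrix.

Every $A\in\cS^{\F_2}(J(n,k))$ equals $\Pi+\Delta$ for a diagonal matrix $\Delta$, say with support $\cF\subseteq\binom{[n]}k$. If $Ax=0$, then $\Pi x=\Delta x$ is supported on $\cF$, and $\Pi'x=x+\Delta x$ is supported on its complement $\cF^c$. Write $V(\cF)$ for the space of vectors in $V$ supported on $\cF$. We have shown that
\[
 \ker A\subseteq(\im\Pi)(\cF)+(\im\Pi')(\cF^c).
\]

Suppose that $V$ is invariant under permutations of $[n]$. Choose a set $\mathcal B$ of $\dim V$ coordinates onto which $V$ projects injectively. Then $\dim V(\cF)\le|\cF\cap\sigma\mathcal B|$ for every permutation $\sigma$. Averaging over $\sigma$ gives $\dim V(\cF)\le(|\cF|/N)\dim V$. Applying this to $\im\Pi$ and $\im\Pi'$, we obtain
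\[
 \dim\ker A\le\frac{|\cF|}N\binom{n-1}{k-1}+\frac{|\cF^c|}N\binom{n-1}{k}
 \le\max\left\{\binom{n-1}{k-1},\binom{n-1}k\right\}.
\]
The two binomial coefficients have sum $N$, so the lower bound follows.
\end{proof}

\subsection{Structured choices of weights}\label{subsec:weights}

Let $\alpha_1,\ldots,\alpha_n\in\F$ be distinct, and let $W$ be the Vandermonde matrix with columns $w_u=(1,\alpha_u,\ldots,\alpha_u^{t-1})^\top$. The equation $WDW^\top=0$ defines the space
\[
 \cD=\Bigl\{d\in\F^n:\ \sum_u d_u\alpha_u^j=0\ \text{ for }0\le j\le2t-2\Bigr\}.
\]
These equations can be solved for any $2t-1$ of the coordinates, so any $m+1$ coordinates of $d\in\cD$ may be prescribed. By Lagrange interpolation, $\cD$ contains the vector
\begin{equation}\label{eq:grs}
 d_u=\frac{g(\alpha_u)}{\prod_{v\ne u}(\alpha_u-\alpha_v)}
\end{equation}
for every polynomial $g$ of degree at most $m$. This is the family used in \cite{HT}.

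For $|S\cap T|=s+\ell$ with $1\le\ell\le t-1$, put
\[
 h(x)=\prod_{i\in S\triangle T}(x-\alpha_i),\qquad
 H_{S,T}(d)=\det\Bigl(\sum_{u\in S\cap T}d_u\,h(\alpha_u)\,\alpha_u^{a+b}\Bigr)_{a,b=0}^{\ell-1}.
\]
We may identify $L_P^\perp$ with the polynomials of degree less than $t$ that vanish at $\alpha_i$ for all $i\in P$. Lemma~\ref{lem:entry} then shows that, for $d\in(\F^\times)^n$, the entry $B(W,d)_{S,T}$ is nonzero exactly when $H_{S,T}(d)\ne0$. Also, the Vandermonde factorization gives, for every $d\in\F^n$,
\begin{equation}\label{eq:support}
 H_{S,T}(d)\ne0\quad\text{if $d$ has exactly $\ell$ nonzero entries on $S\cap T$.}
\end{equation}

\begin{lemma}\label{lem:count}
Let $\cL\subseteq\cD$ be a subspace on which no coordinate $d_u$ and no $H_{S,T}$ vanishes identically. Suppose that the $H_{S,T}$ restrict to at most $R$ distinct polynomials on $\cL$. If $|\F|>n+(t-1)R$, then \eqref{eq:formula} holds over $\F$.
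\end{lemma}

\begin{proof}
The product of the $n$ coordinates and the distinct restrictions is a nonzero polynomial on $\cL$ of degree less than $|\F|$. It is therefore nonzero at some $d\in\cL$. The matrix $B(W,d)$ then has rank $\rho$ and lies in $\cS^\F(J_{\ge s}(n,k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textup{(a)--(c)}]
Write $U=S\cap T$.

(a) Take $\cL=\cD$. In \eqref{eq:grs}, let $g$ have degree $s$ and vanish at $s$ of the points $\alpha_u$, $u\in U$. Then $H_{S,T}(d)\ne0$ by \eqref{eq:support}. Lemma~\ref{lem:count} applies with $R\le N^2/2$.

(b) By complementation, assume that $s\le r$. Let $\xi$ generate $\F_q$ over $\F_p$. Define $\alpha_u$ by writing $u-1$ in base $p$ and replacing $p$ by $\xi$. These elements are distinct because $q\ge n$.

For $j\ge1$, the sums $\sum_{u\in Z}\alpha_u^j$ with $Z\subseteq[n]$ take at most $n^{j+1}$ values. If $p\ge n$, they are residues of integers in $[0,n^{j+1})$. If $p<n$, they are polynomials in $\xi$ over $\F_p$ of degree at most $j\log_pn$, and there are at most $pn^j$ of these.

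Let $\cL$ consist of the $d\in\cD$ with $d_1=\cdots=d_s$. No coordinate vanishes identically on $\cL$, since any $s+1$ coordinates can be prescribed in $\cD$. Given $S,T$, choose an $\ell$-set $Z\subseteq U\setminus[s]$, and take
\[
 g(x)=\prod_{u\in[s]\cup(U\setminus Z)}(x-\alpha_u)
\]
in \eqref{eq:grs}. Its degree is at most $2s\le m$. The resulting $d$ lies in $\cL$, and $H_{S,T}(d)\ne0$ by \eqref{eq:support}.

The restriction of $H_{S,T}$ to $\cL$ is determined by $S\triangle T$, by $U\setminus[s]$, and by the sums $\sum_{u\in U\cap[s]}\alpha_u^j$ for $1\le j\le2t-2$. (The first two data determine the sum for $j=0$.) Hence
\[
 R\le n^{2t}\cdot2^{r+2t}\cdot n^{2t^2-t-1}\le2^r n^{2t^2+2t-1}.
\]
Since $t\ge2$, we have $n+(t-1)R<2^rn^{3t^2}$, and Lemma~\ref{lem:count} applies.

(c) If $n<4t-3$, then $tN^2\le t2^{8t}\le n^{8t^2}$, and (a) applies. Otherwise fix $E\subseteq[n]$ of size $4t-3$ and put $\alpha_u=u$. Let $\cL$ consist of the $d\in\cD$ that agree outside $E$ with a polynomial in $u$ of degree at most $2t-2$.

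Suppose that $|Z\cap E|\le2t-2$ and $\deg g\le2t-2$. Then some $d\in\cL$ satisfies $d_u=g(u)$ for all $u\in Z$: prescribe these values outside $2t-1$ elements of $E\setminus Z$, and solve for the rest. In particular, no coordinate vanishes identically on $\cL$.

Given $S,T$, let $Z$ be one of the two disjoint sets $U$ and $[n]\setminus(S\cup T)$, chosen so that $|Z\cap E|\le2t-2$. The polynomial $h(x)x^{a+b}$ has degree at most $2t-2$ and vanishes on $S\triangle T$. For $d\in\cD$, its weighted sums over these two sets are therefore negatives of each other. Taking $g=h$, we find $d\in\cL$ with
\[
 H_{S,T}(d)=\pm\det\Bigl(\sum_{u\in Z}h(u)^2u^{a+b}\Bigr)_{a,b=0}^{\ell-1}.
\]
Over the integers this matrix is positive definite, because $|Z|\ge\ell$ and $h$ has no zero on $Z$. Its diagonal entries are at most $n^{4t}$. By Hadamard's inequality its determinant lies between $1$ and $n^{4t^2}$, so it is nonzero modulo $p$.

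The restriction of $H_{S,T}$ to $\cL$ is determined by $S\triangle T$, by $U\cap E$, and by the integers $\sum_{u\in U\setminus E}u^j<n^{j+1}$ for $1\le j\le4t-4$. Hence
\[
 R\le n^{2t}\cdot2^{4t-3}\cdot n^{8t^2-10t+2}\le n^{8t^2-6t+2},
\]
and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Zero-sum obstructions}

The lower bounds on $q$ come from binary linear codes with a forbidden weight, studied in \cite{EFIN,BCZ,Sidorenko}. We use the following theorem of Enomoto, Frankl, Ito and Nomura \cite{EFIN}: \emph{a binary linear code of length $4w$ and dimension greater than $2w$ contains a word of weight $2w$.} We also need a bound that is uniform in the weight. It follows from the usual character-sum argument with Krawtchouk polynomials.

\begin{lemma}\label{lem:zerosum}
Let $v_1,\ldots,v_L$ be elements of a finite vector space $V$ over $\F_2$, and let $j\ge1$. If no subsequence of length $2j$ has sum zero, then $|V|\ge\bigl(L/(32j)\bigr)^j$.
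\end{lemma}

\begin{proof}
We may assume that $L\ge32j$. For a character $\chi$ of $V$, put $\sigma=\sum_u\chi(v_u)$ and write
\[
 F(z)=\prod_u\bigl(1+\chi(v_u)z\bigr)=\sum_i y_i(\chi)\frac{z^i}{i!}.
\]
The identity $(1-z^2)F'=(\sigma-Lz)F$ gives $y_{i+1}=\sigma y_i-i(L-i+1)y_{i-1}$. Thus $y_{2j}$ is the characteristic polynomial, evaluated at $\sigma$, of a symmetric tridiagonal matrix of order $2j$ with zero diagonal and off-diagonal entries $\sqrt{i(L-i+1)}\le\sqrt{2jL}$. Its eigenvalues are $\pm\theta_1,\ldots,\pm\theta_j$ with $\theta_i^2\le8jL$. Hence
\[
 y_{2j}(\chi)=\prod_{i=1}^j(\sigma^2-\theta_i^2)\ge-(8jL)^j .
\]
For the trivial character, $y_{2j}=L(L-1)\cdots(L-2j+1)\ge(L/2)^{2j}$. The hypothesis says that $\sum_\chi y_{2j}(\chi)=0$. Therefore $|V|(8jL)^j\ge(L/2)^{2j}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textup{(d)--(f)}]
By complementation, assume that $s\le r$. Suppose that \eqref{eq:formula} holds over $\F_q$. By Theorem~\ref{thm:main}, there is an isotropic pair with $B(W,d)\in\cS^{\F_q}(J_{\ge s}(n,k))$. Fix a $(t-2)$-set $P$, and let $\bar w_u$ be the image of $w_u$ in the two-dimensional space $V=\F_q^t/L_P$.

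(d) Since $W$ is MDS, the $n-t+2$ vectors $\bar w_u$, $u\notin P$, are pairwise independent. Hence $q+1\ge n-t+2$.

For the other two parts, let $p=2$. Fix a $(t-1)$-set $Q$ disjoint from $P$ and a nonzero $\psi\in L_Q^\perp$. Put
\[
 \Omega=[n]\setminus(P\cup Q),\qquad v_u=d_u(\psi^\top w_u)\,\bar w_u\in V\quad(u\in\Omega).
\]
Thus $|\Omega|=m+3$. For $a\in\Omega$, let $\phi_a$ be a nonzero $\F_q$-linear form on $V$ that vanishes at $\bar w_a$. If $U\subseteq\Omega-a$ has size $s+1$, then $U\cup P+a$ and $U\cup Q$ are distinct adjacent vertices. Lemma~\ref{lem:entry} with $\ell=1$ gives
\begin{equation}\label{eq:nozero}
 \sum_{u\in U}\phi_a(v_u)\ne0\qquad\text{for all }U\in\binom{\Omega-a}{s+1}.
\end{equation}

(e) The family $(v_u)$ has no zero-sum subfamily $Z$ of size $s+1$ or $s+2$. In the first case, apply \eqref{eq:nozero} with $U=Z$ and $a\notin Z$. In the second, apply it with $a\in Z$ and $U=Z-a$. Let $2b$ be the even one of these two sizes. Then $|\Omega|\ge2s+3\ge4b-1$.

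If $b<64$, then (d) gives $\rho\le m^{125}\le q^{125}$. Otherwise write $b=j_1+\cdots+j_{64}$ with $b/128\le j_i\le b/32$. Try to remove, in turn, disjoint zero-sum subfamilies of sizes $2j_1,\ldots,2j_{64}$. Some step must fail, and at that step at least $|\Omega|-2b+2\ge|\Omega|/2$ elements remain. Put $x=|\Omega|/(2b)$, so that $x>\sqrt e$. Lemma~\ref{lem:zerosum} yields $q^2\ge x^{b/128}$. On the other hand,
\[
 \rho\le\binom{|\Omega|}{2b}\le(ex)^{2b}\le x^{6b}.
\]
Thus $\rho\le q^{1536}$ in all cases, and we may take $c_0=1/1536$.

(f) Here $r=s$. Write $s+1=2w$ and fix $a\in\Omega$, so that $|\Omega-a|=4w$. The binary code
\[
 \Bigl\{z\in\F_2^{\,\Omega-a}:\ \sum_u z_u\phi_a(v_u)=0\Bigr\}
\]
has dimension at least $4w-\log_2q$. By \eqref{eq:nozero}, it has no word of weight $2w$. The theorem of Enomoto, Frankl, Ito and Nomura gives $\log_2q\ge2w=s+1$.
\end{proof}

\section{Consequences and related remarks}\label{sec:cons}

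Throughout this section, $r\ge1$ and $m\ge3$. The lower bound $\rho$ applies to every $J_I(n,k)$ with $\min I=s$. The classification shows that only the threshold graphs can attain it.

\begin{corollary}
Let $I\subsetneq\{s,\ldots,k-1\}$ with $s\in I$. Then $\mr^\F(J_I(n,k))>\rho$ for every field $\F$.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{thm:main}, some $B(W,d)$ lies in $\cS^\F(J_I(n,k))$. Let $s+\ell$ be the least element of $\{s,\ldots,k-1\}\setminus I$, so that $1\le\ell\le t-1$. Since $\Gamma_U$ is symmetric, it is injective on $L_Q^\perp$ if and only if $\im\Gamma_U+L_Q=\F^t$.

We claim that $\rank\Gamma_U<\ell$ for every $(s+\ell)$-set $U$. Suppose not. The columns outside $U$ span $\F^t$, so there is a $(t-\ell)$-set $Q$ disjoint from $U$ with $\im\Gamma_U+L_Q=\F^t$. Then $\Gamma_UL_Q^\perp$ has dimension $\ell$. The $t+r$ columns outside $U\cup Q$ also span $\F^t$. Hence there is a $(t-\ell)$-set $P$ among them with $L_P\oplus\Gamma_UL_Q^\perp=\F^t$. By Lemma~\ref{lem:entry}, the entry at $(U\cup P,U\cup Q)$ is nonzero, contrary to $s+\ell\notin I$.

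Now fix such a $U$ and an element $u\in U$. Choose disjoint sets $P,Q$ outside $U$ of sizes $t-\ell$ and $t-\ell+1$. The entry at $(U\cup P,(U-u)\cup Q)$ is nonzero, because $s+\ell-1\in I$. By Lemma~\ref{lem:entry}, $\Gamma_{U-u}$ is injective on $L_{P+u}^\perp$, where it agrees with $\Gamma_U$. Thus $\im\Gamma_U+L_{P+u}=\F^t$. By the claim, this sum is direct and $\rank\Gamma_U=\ell-1$. For $a\in P$, the vectors $w_u,w_a$ are then independent modulo $\im\Gamma_U$. Hence
\[
 \Gamma_{U-u+a}=\Gamma_U-d_uw_uw_u^\top+d_aw_aw_a^\top
\]
has rank $\ell+1$, which contradicts the claim.
\end{proof}

The \emph{signature} of a real symmetric matrix is the number of its positive eigenvalues minus the number of its negative eigenvalues. The case $b=0$ of the next corollary is the positive semidefinite theorem of \cite{HT}.

\begin{corollary}\label{cor:inertia}
The signatures of the matrices of rank $\rho$ in $\cS^\R(J_{\ge s}(n,k))$ are exactly the numbers
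\[
 \pm\sum_{j=0}^s(-1)^j\binom bj\binom{m-b}{s-j},\qquad b=0,1,\ldots,m .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, such a matrix is congruent to $\pm B(W,d)$. Equip $\R^n$ with the form $x^\top D^{-1}y$. The column space of $DW^\top$ is totally isotropic of dimension $t$, and its orthogonal complement is $\ker W$. The form on $\ker W$ therefore has rank $m$, and it has $b=|\{u:d_u<0\}|-t$ negative squares. The matrix $B(W,d)$ is the Gram matrix of the vectors $\iota_W(e_S)$ for the induced form on $\bigwedge^s\ker W$, and these vectors span that space. Diagonalizing the form on $\ker W$ gives the stated signature.

To realize every $b$, take $\alpha_u=u$ in Section~\ref{subsec:weights}. A polynomial $g$ of degree at most $m$ can be positive at $1,\ldots,2t$ and have arbitrary signs at the remaining $m$ points. The vector \eqref{eq:grs} then alternates in sign on the first $2t$ coordinates and has arbitrary signs on the others. Thus the vectors with $t+b$ negative entries and no zero entry form a nonempty open subset of $\cD$. By \eqref{eq:support}, as in the proof of Theorem~\ref{thm:finite}(a), each $H_{S,T}$ is a nonzero polynomial on $\cD$. Hence this open set contains a point at which none of them vanishes.
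\end{proof}

\begin{remark}[Balanced inertia]
Barioli and Fallat \cite{BF} asked whether every graph has a minimum-rank matrix of signature $0$ or $\pm1$. Barrett, Hall and Loewy \cite{BHL} found a counterexample. Corollary~\ref{cor:inertia} gives vertex-transitive counterexamples with unbounded imbalance. For $s=2$ the signatures are $\pm\frac12\bigl((m-2b)^2-m\bigr)$. If $m=j^2+1$ with $j\ge2$, then $|m-2b|\ne j$ by parity. Every minimum-rank matrix of $J(j^2+3,3)$ therefore has signature of absolute value at least $j$.
\end{remark}

\begin{remark}[Odd characteristic]
Exponentially large fields can be necessary in every fixed characteristic. Let $t\ge2$, $r\ge s$ and $q=p^a$, and suppose that $s+1$ is a power of $p$. If \eqref{eq:formula} holds over $\F_q$, then so does \eqref{eq:nozero}, whose proof did not use $p=2$. By Olson's theorem \cite{Olson}, every sequence of $a(p-1)+s+1$ elements of $\F_q\oplus\mathbb Z/(s+1)\mathbb Z$ has a nonempty zero-sum subsequence. If $a(p-1)\le s$, apply this to $2s+1$ of the pairs $(\phi(v_u),1)$, where $\phi$ is one of the forms in \eqref{eq:nozero}. The subsequence must have length $s+1$, a contradiction. Hence $q\ge p^{(s+1)/(p-1)}$.
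\end{remark}

\begin{remark}[What remains open]\label{rem:open}
Theorem~\ref{thm:finite} determines $\log q^*$ and $\log p^*$ only up to factors that depend on $t$. We do not know whether $q^*\ge N^{c}$ for an absolute constant $c>0$ and all $t\ge2$, even when $s=1$. For $t\ge2$ we also do not determine the value of the minimum rank over the fields where \eqref{eq:formula} fails.
\end{remark}

\end{document}
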